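# Time reversibility of linear processes with multivariate noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear process driven by scalar non-Gaussian noise can be time reversible only if its filter is symmetric or antisymmetric. Tong and Zhang (2005) left the case of vector noise open. The available answers require moments, together with either independent noise coordinates or further regularity conditions. This article gives a necessary and sufficient condition for every noise distribution, provided that the transfer function has full column rank almost everywhere. The noise splits into a Gaussian part and independent irreducible blocks. The process is reversible exactly when the Gaussian part has a real spectral density and reversal permutes the blocks. The criterion follows from a classification of all full-rank representations of the process. For filters of arbitrary rank, we reduce the question to one finite-dimensional distribution and finitely many polynomial identities. These conditions are always necessary, and their global form is sufficient when the characteristic function of the noise has no zeros. The proofs use a generalized spectrum tilted by a tapered Fourier transform of the process.

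## 1. Introduction

A stationary process $\{X_t\}$ is time reversible if $\{X_{-t}\}$ has the same law. For linear processes with scalar noise, this property has a long history. Weiss (1975) treated causal autoregressive moving average (ARMA) models. Findley (1986), Hallin, Lefèvre and Puri (1988) and Breidt and Davis (1992) studied the related uniqueness of the moving average representation. Cheng (1992, 1999) solved both problems under finite variance and an almost everywhere positive spectral density. Gouriéroux and Zakoïan (2015) proved uniqueness in stable domains of attraction.

Tong and Zhang (2005) extended Cheng's criterion to vector processes driven by scalar noise, and posed the case of multivariate noise as an open problem. The closest earlier work is that of Chan, Ho and Tong (2006), who build on Chan and Ho (2004). They give one criterion for noise with independent coordinates, and another for dependent coordinates under additional regularity conditions. Related identification results for structural vector ARMA models are due to Gouriéroux, Monfort and Renne (2020) and Velasco (2020).

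These multivariate results have two limitations. First, they need moments, which excludes multivariate stable noise. Second, they restrict the dependence between the coordinates of the noise. The second limitation cannot be removed by using more cumulants: Example 2 gives an irreversible linear process all of whose cumulants are those of a reversible one.

Our starting point is the idea of Goto and Bernard (2026) that covariances of complex exponentials reveal the direction of time without any moment assumption. They compute the generalized spectrum of Hong (1999) in parametric heavy-tailed models, and show that it distinguishes causal from non-causal Cauchy autoregressions. For an unknown noise law there is no closed form, and the characteristic function need not be differentiable. We therefore tilt the generalized covariance by a tapered Fourier transform with a random amplitude. Averaging over the amplitude smooths the log-characteristic function of the noise and leaves the filter unchanged.

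Our aim is to answer the question of Tong and Zhang without restricting the noise. Theorem 3.1 describes all full-rank representations of a linear process, and Theorem 4.1 deduces the criterion for reversibility. Theorem 5.1 treats filters of any rank, including models with more shocks than observed series.

Two further ideas come from source separation. Yeredor (2000) used Hessians of log-characteristic functions away from the origin. Gutch and Theis (2012) proved uniqueness of the irreducible decomposition of a single random vector with finite variance.

The paper is organized as follows. Section 2 introduces the tilted spectrum. Section 3 studies identifiability under full rank, and Section 4 applies it to reversibility. Section 5 drops the rank condition. Appendix A contains the proofs.

## 2. Tilted generalized spectrum

Let $\{\epsilon_t\}$ be i.i.d. in $\mathbb R^m$ with characteristic function $\varphi$, and let $A(j)$ be real $p\times m$ matrices. We consider
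$$X_t=\sum_{j\in\mathbb Z}\{A(j)\epsilon_{t-j}-\mu(j)\},\tag{1}$$
where the series converges in probability in every order of summation. By the three-series theorem, a series that converges in one order takes this form for suitable constants $\mu(j)$. After discarding redundant coordinates, we may assume that the columns of $A$ are linearly independent sequences. We may also assume that $\epsilon_0$ is nondegenerate, meaning that no nontrivial linear combination of its coordinates is constant.

Throughout, $\kappa$ denotes a positive constant that may change from line to line. Put $\varrho(y)={\rm E}\min\{1,(y\cdot(\epsilon_0-\epsilon_1))^2\}$. Then $\sqrt\varrho$ is subadditive, $1-|\varphi|^2\le2\varrho$, and $\varrho(y)\ge\kappa\min\{1,|y|^2\}$. Convergence of (1) for some constants is equivalent to
$$\sum_j\varrho(A(j)^\top e)<\infty\quad\text{for all }e\in\mathbb R^p.\tag{2}$$
Hence $A$ is square summable, and $\hat A(\omega)=\sum_jA(j)e^{ij\omega}$ is defined almost everywhere.

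Let $c_{00}$ denote the finitely supported sequences. For $u\in c_{00}(\mathbb Z;\mathbb R^p)$, put $(Wu)_k=\sum_tA(t-k)^\top u_t$. Then $\sum_k\varrho((Wu)_k)<\infty$ and
$$\Phi(u):={\rm E}\,e^{i\sum_tu_t\cdot X_t}=\lim_{N\to\infty}e^{-i\gamma_N(u)}\prod_{|k|\le N}\varphi((Wu)_k),\tag{3}$$
where each $\gamma_N$ is real and linear.

Primes refer to a second process $X'$ of the form (1), with the same $p$. We write $X\simeq X'$ if the laws agree up to an additive constant vector, and use the same symbol for random vectors.

Fix $\delta>0$ such that $\varphi$ and $\varphi'$ have no zeros on $\{|x|\le4\delta\}$. Let $\psi$ and $\psi'$ be their continuous logarithms there, vanishing at the origin. Write $\Delta_y\psi(x)=\psi(x+y)-\psi(x)$.

**Lemma 1.** *For $|x|\le2\delta$ and $|y|,|z|\le\delta$, we have $|\Delta_y\Delta_z\psi(x)|\le\kappa\{\varrho(y)\varrho(z)\}^{1/2}$.*

We work with the ratio
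$$\Gamma(u;v_1,v_2)=\frac{\Phi(u+v_1+v_2)\,\Phi(u)}{\Phi(u+v_1)\,\Phi(u+v_2)}.$$
If $u=0$ and each $v_i$ is supported at one time point, then $\Gamma-1$ is a normalized generalized autocovariance. A nonzero $u$ tilts it by $\exp(i\sum_tu_t\cdot X_t)$. We shall take $u$ to be a tapered sinusoid.

Let $\Omega$ be the set of frequencies of full measure constructed in Appendix A.2. A *tilt* consists of finitely many $\omega_i\in\Omega$ and independent random vectors $\zeta_i\in\mathbb C^p$ with the following properties.

- Each $\zeta_i$ has a smooth, compactly supported density that is invariant under multiplication by $e^{i\theta}$.
- The map $(z_i)\mapsto{\rm Re}\sum_i\hat A(\omega_i)^\top z_i$ is onto $\mathbb R^m$, and $\sum_i|\hat A(\omega_i)^\top\zeta_i|\le\delta/2$.
- The previous condition also holds for $A'$.

Tilts exist because the columns of each filter are linearly independent. The vector $\tau={\rm Re}\sum_i\hat A(\omega_i)^\top\zeta_i$ is symmetric and has a smooth density. Therefore
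$$\Psi(x)={\rm E}\,\psi(x+\tau)-{\rm E}\,\psi(\tau)$$
is smooth near $\{|x|\le3\delta\}$. We *shrink* a tilt by multiplying every $\zeta_i$ by a number tending to zero. Then $\Psi\to\psi$ uniformly.

**Lemma 2.** *Suppose that $X\simeq X'$. For every tilt and all $u,v_1,v_2\in c_{00}$ with $\|Wu\|_\infty,\|W'u\|_\infty\le\delta$,*
$$\sum_kD^2\Psi((Wu)_k)[(Wv_1)_k,(Wv_2)_k]=\sum_kD^2\Psi'((W'u)_k)[(W'v_1)_k,(W'v_2)_k].\tag{4}$$

The matrix $K=D^2\Psi(0)$ is real, since $\Psi(-x)=\overline{\Psi(x)}$. Taking $u=0$ in (4) and passing to Fourier series gives
$$\hat AK\hat A^*=\hat A'K'\hat A'^*\quad\text{a.e.}\tag{5}$$
We call $-\hat AK\hat A^*$ the *tilted generalized spectrum*. It has the form of a classical spectral density, although $\epsilon_0$ may have no moments.

## 3. Identifiability under full rank

**Assumption 1.** The matrix $\hat A(\omega)$ has rank $m$ for almost every $\omega$.

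This is the vector form of Cheng's condition. It allows non-causal and non-invertible filters, moving average unit roots and long memory.

Call a nondegenerate random vector *irreducible* if no invertible linear map turns it into two independent subvectors of positive dimension. By splitting $\epsilon_0$ as long as possible, and changing coordinates and location, we may write
$$\epsilon_t=(\epsilon_t^{(0)},\epsilon_t^{(1)},\dots,\epsilon_t^{(r)}),\qquad A=(A_0,A_1,\dots,A_r).$$
The blocks are independent. The block $\epsilon^{(0)}_t$ is standard Gaussian, or absent, in which case $\hat A_0\hat A_0^*=0$. The other blocks are irreducible and non-Gaussian, and $r=0$ is allowed. Every noise has such a *normal form*.

The next two lemmas show that the noises in two representations are linear transforms of each other.

**Lemma 3.** *Suppose that $X\simeq X'$ and that both satisfy Assumption 1. Then $m=m'$ and $Wc_{00}$ is dense in $\ell^2=\ell^2(\mathbb Z;\mathbb R^m)$. Moreover $W'=CW$, where $C$ is a bounded operator on $\ell^2$ that has a bounded inverse and commutes with shifts.*

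**Lemma 4.** *In the setting of Lemma 3, constants can be added to the noises so that the following holds. There are subspaces $\mathcal G,\mathcal G'\subset\mathbb R^m$ such that $y\cdot\epsilon_0$ is centered Gaussian for $y\in\mathcal G$, and likewise for $\mathcal G'$ and $\epsilon'_0$. With*
$$\mathcal L=\{w\in\ell^2:w_k\in\mathcal G\text{ for all but finitely many }k\},$$
*we have $C\mathcal L=\mathcal L'$ and*
$$\prod_k\varphi(w_k)=\prod_k\varphi'((Cw)_k)\quad\text{for all }w\in\mathcal L.\tag{6}$$

Identity (6) holds for large arguments too, even if $\varphi$ vanishes on open sets. To exploit it we need a finite-dimensional fact. Given a characteristic function $\Theta$, call a linear projection $P$ *splitting* if $\Theta(w)=\Theta(Pw)\Theta(w-Pw)$ for all $w$.

**Lemma 5.** *Let $\Theta$ be the characteristic function of a nondegenerate random vector, and let $P$ and $Q$ be splitting. If the restriction of $\Theta$ to the range of $P$ is irreducible and non-Gaussian, then $QP=P$ or $QP=0$.*

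We can now state the classification.

**Theorem 3.1.** *Let $X$ and $X'$ be in normal form and satisfy Assumption 1. Then $X\simeq X'$ if and only if both of the following hold.*

*(a) $\hat A_0\hat A_0^*=\hat A_0'\hat A_0'^*$ almost everywhere.*

*(b) $r=r'$ and, after renumbering the blocks, there are integers $h_i$ and invertible matrices $M_i$ such that*
$$A_i'(j)=A_i(j-h_i)M_i\ \text{ for all }j,\qquad M_i\epsilon_0'^{(i)}\simeq\epsilon_0^{(i)},\qquad i=1,\dots,r.$$

Thus each irreducible non-Gaussian block is identified up to its own delay and its own linear coordinates.

## 4. Time reversibility

The reversed process has the form (1), with filter $A(-j)$ and the same noise law. Theorem 3.1 therefore gives the following criterion.

**Theorem 4.1.** *Let $X$ be in normal form and satisfy Assumption 1. Then $X$ is time reversible if and only if both of the following hold.*

*(a) The matrix $\hat A_0(\omega)\hat A_0(\omega)^*$ is real for almost every $\omega$.*

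*(b) There are an involution $\sigma$ of $\{1,\dots,r\}$, integers $h_i$ and invertible matrices $M_i$ such that*
$$A_{\sigma(i)}(j)=A_i(h_i-j)M_i\ \text{ for all }j,\qquad M_i\epsilon_0^{(\sigma(i))}\simeq\epsilon_0^{(i)},\qquad i=1,\dots,r.$$

**Remark 1.** One-dimensional blocks give the symmetric columns and symmetric pairs of columns found by Chan, Ho and Tong (2006). A single block gives their symmetry about one origin. Theorem 4.1 also covers all intermediate forms of dependence, and it needs no moments.

**Remark 2.** If $A(j)=0$ for $j<0$, condition (b) forces $A_1,\dots,A_r$ to have finite support. A causal reversible process satisfying Assumption 1 is thus the sum of a Gaussian process and an independent finite moving average. This is a vector form of the theorem of Weiss (1975).

**Example 1.** Let $\varphi(x)=e^{-|x|}$ on $\mathbb R^m$. This Cauchy law is irreducible, because $|x+x'|<|x|+|x'|$ for linearly independent $x,x'$. Suppose that Assumption 1 holds. Then every full-rank representation of $X$, whatever its noise, has a filter of the form $A(j-h)M$. The process is reversible if and only if $A(j)=A(h-j)M$ for some integer $h$ and some orthogonal $M$.

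**Example 2.** Let $f$ be a density whose characteristic function $\varphi_f$ is smooth and supported in $[-1,1]$. Let $\phi$ be the standard normal density, and let $\epsilon_0=(g_0,\xi_0)$ have density
$$\phi(g)f(\xi)\{1+\cos(g+3\xi)\}.$$
For $|x|<2$, we have $\varphi(y,x)=e^{-y^2/2}\varphi_f(x)$. All cumulants of $\epsilon_0$ therefore exist and are those of an independent pair.

Since $(\log\varphi_f)''$ is not constant near zero, the only possible splitting is along the coordinate axes. But $g_0$ and $\xi_0$ are dependent, so $\epsilon_0$ is irreducible. Now take $X_t=(g_t+2g_{t-1},\xi_t)^\top$. It has the cumulants of a reversible process. Yet condition (b) fails: the rank of $A(0)$ forces $h=0$, while $A(1)\ne0=A(-1)$. Hence $X$ is not reversible.

## 5. Filters of arbitrary rank

Without Assumption 1, the block criterion is false.

**Example 3.** Let $\epsilon_t=(N_{1t}+N_{3t},N_{2t}+N_{3t})$, where $N_{1t},N_{2t},N_{3t}$ are independent Poisson variables with distinct positive means. This noise is irreducible, since its Lévy measure charges three lines. The process
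$$X_t=\epsilon_{1t}+\epsilon_{2,t-1}=N_{1t}+N_{2,t-1}+(N_{3t}+N_{3,t-1})$$
is reversible. Condition (b) would require the coordinates of $\epsilon_0$ to be exchangeable up to a constant, and they are not.

The problem can still be reduced to one of finite order. The span of all translates of the columns of $A$ and $A'$ is a finitely generated, torsion-free module over $\mathbb R[z,z^{-1}]$, where $z$ acts as the shift. It is therefore free. Arrange a basis as the columns of a $p\times\nu$ filter $E$. After translating $E$, we have
$$A(j)=\sum_{l=0}^qE(j-l)R(l),\qquad A'(j)=\sum_{l=0}^qE(j-l)R'(l)$$
for some $q\ge0$. Define the finite moving average $Z_t=\sum_{l=0}^qR(l)\epsilon_{t-l}$, and similarly $Z_t'$.

Let $G$ be the log-characteristic function of $(Z_0,\dots,Z_q)$ minus that of $(Z_0',\dots,Z_q')$. Put
$$g(x_0,\dots,x_q)=G(x_0,\dots,x_q)-G(x_0,\dots,x_{q-1},0),\qquad(Vu)_k=\sum_tE(t-k)^\top u_t.$$

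**Theorem 5.1.** *There is an integer $n_0$, depending only on $A$ and $A'$, such that $X\simeq X'$ implies the following.*

*(a) Near the origin, $G$ is a polynomial of degree less than $n_0$.*

*(b) For $2\le n<n_0$, the homogeneous part $g_n$ of $g$ of degree $n$ satisfies*
$$\sum_kg_n((Vu)_k,\dots,(Vu)_{k+q})=0\quad\text{for all }u\in c_{00}.$$

*If $\varphi$ and $\varphi'$ have no zeros, then $X\simeq X'$ if and only if (a) holds on the whole space and (b) holds.*

Taking $A'(j)=A(-j)$ and $\varphi'=\varphi$ gives the criterion for reversibility. When moments of order $n$ exist, the identity in (b) says that the cumulants of order $n$ of the two processes agree.

**Example 4.** Let $X$ be real valued, and let the columns of $A$ have transfer functions $(1-e^{i\omega})^{-d_k}$ with distinct $d_k\in(0,1/2)$. The $m$ shocks may be arbitrarily dependent, subject to (2). The functions $1$ and $(1-z)^{-d_k}$ are linearly independent over the polynomials. Since $A$ is causal, the translates of the columns of $A$ and $A(-\,\cdot)$ are then linearly independent.

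We may thus take $q=0$ and $G(x,x')=\psi(x)-\psi(x')$. By the theorem of Marcinkiewicz, a law whose log-characteristic function is a polynomial near the origin is Gaussian (see Kagan, Linnik and Rao, 1973). Hence $X$ is reversible if and only if $\epsilon_0$ is Gaussian.

**Remark 3.** One case is not completely settled here. If Assumption 1 fails and $\varphi$ has zeros, we prove only that the conditions of Theorem 5.1 are necessary.

## References

Breidt, F. J. and Davis, R. A. (1992). Time-reversibility, identifiability and independence of innovations for stationary time series. *J. Time Ser. Anal.* 13, 377–390.

Chan, K.-S. and Ho, L.-H. (2004). On the unique representation of non-Gaussian multivariate linear processes. Technical report, University of Iowa.

Chan, K.-S., Ho, L.-H. and Tong, H. (2006). A note on time-reversibility of multivariate linear processes. *Biometrika* 93, 221–227.

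Cheng, Q. (1992). On the unique representation of non-Gaussian linear processes. *Ann. Statist.* 20, 1143–1145.

Cheng, Q. (1999). On time-reversibility of linear processes. *Biometrika* 86, 483–486.

Findley, D. F. (1986). The uniqueness of moving average representations with independent and identically distributed random variables for non-Gaussian stationary time series. *Biometrika* 73, 520–521.

Ghurye, S. G. and Olkin, I. (1962). A characterization of the multivariate normal distribution. *Ann. Math. Statist.* 33, 533–541.

Goto, Y. and Bernard, G. (2026). Parametric generalized spectrum for heavy-tailed time series. arXiv:2603.28112.

Gouriéroux, C., Monfort, A. and Renne, J.-P. (2020). Identification and estimation in non-fundamental structural VARMA models. *Rev. Econ. Stud.* 87, 1915–1953.

Gouriéroux, C. and Zakoïan, J.-M. (2015). On uniqueness of moving average representations of heavy-tailed stationary processes. *J. Time Ser. Anal.* 36, 876–887.

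Gutch, H. W. and Theis, F. J. (2012). Uniqueness of linear factorizations into independent subspaces. *J. Multivariate Anal.* 112, 48–62.

Hallin, M., Lefèvre, C. and Puri, M. L. (1988). On time-reversibility and the uniqueness of moving average representations for non-Gaussian stationary time series. *Biometrika* 75, 170–171.

Halmos, P. R. (1969). Two subspaces. *Trans. Amer. Math. Soc.* 144, 381–389.

Hong, Y. (1999). Hypothesis testing in time series via the empirical characteristic function: a generalized spectral density approach. *J. Amer. Statist. Assoc.* 94, 1201–1220.

Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973). *Characterization Problems in Mathematical Statistics*. Wiley.

Tong, H. and Zhang, Z. (2005). On time-reversibility of multivariate linear processes. *Statist. Sinica* 15, 495–504.

Velasco, C. (2020). Identification and estimation of structural VARMA models using higher order dynamics. arXiv:2009.04428.

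Weiss, G. (1975). Time-reversibility of linear stochastic processes. *J. Appl. Probab.* 12, 831–836.

Yeredor, A. (2000). Blind source separation via the second characteristic function. *Signal Process.* 80, 897–902.

## Appendix A. Proofs

### A.1. Proof of Lemma 1

Expanding the product shows that
$$\varphi(x+y+z)\varphi(x)-\varphi(x+y)\varphi(x+z)=\tfrac12{\rm E}\big[e^{ix\cdot(\epsilon_0+\epsilon_1)}(e^{iy\cdot\epsilon_0}-e^{iy\cdot\epsilon_1})(e^{iz\cdot\epsilon_0}-e^{iz\cdot\epsilon_1})\big].$$
By the Cauchy–Schwarz inequality, the modulus is at most $2\{\varrho(y)\varrho(z)\}^{1/2}$. With $d=\Delta_y\Delta_z\psi(x)$, this gives $|e^d-1|\le\kappa\{\varrho(y)\varrho(z)\}^{1/2}$.

The function $d$ is continuous on a compact set and vanishes when $y=0$ or $z=0$. Hence $|d|\le1/2$ when $\varrho(y)\varrho(z)$ is below a positive threshold, and then $|d|\le2|e^d-1|$. Above the threshold, the boundedness of $d$ suffices. ∎

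### A.2. Proof of Lemma 2

**Step 1: Deterministic base points.** Suppose that $Wu$ and $W'u$ are bounded by $2\delta$, and that $Wv_i$ and $W'v_i$ are bounded by $\delta$. The four values of $\Phi$ in $\Gamma$ are nonzero, because no factor in (3) vanishes and $\sum_k(1-|\varphi|^2)$ converges. Linear phases cancel in $\Gamma$, so $\Gamma=\Gamma'$. By (3) and Lemma 1,
$$\sum_k\Delta_{(Wv_1)_k}\Delta_{(Wv_2)_k}\psi(x_k)=\sum_k\Delta_{(W'v_1)_k}\Delta_{(W'v_2)_k}\psi'(x_k')\tag{7}$$
modulo $2\pi i$, where $x=Wu$ and $x'=W'u$.

Replace $v_1$ by $sv_1$, $0\le s\le1$. Both sides are continuous in $s$ and vanish at $s=0$, so (7) holds exactly. The bound in Lemma 1 does not depend on $x_k$. By dominated convergence, (7) therefore extends to pointwise limits of such pairs $(x,x')$.

**Step 2: Sinusoids.** Let $F_N$ be the Fejér kernel, normalized to be a probability density, with Fourier coefficients $b_N(t)=(1-|t|/N)_+$. For $u_{N,t}=b_N(t)\,{\rm Re}(e^{i\omega t}z)$, Parseval's identity gives
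$$(Wu_N)_k={\rm Re}\,e^{i\omega k}\int F_N(\lambda)e^{i\lambda k}\hat A(\omega+\lambda)^\top z\,d\lambda.$$
Uniformly in $k$, this differs from $b_N(k)\,{\rm Re}(e^{i\omega k}\hat A(\omega)^\top z)$ by at most
$$|z|\int F_N(\lambda)\|\hat A(\omega+\lambda)-\hat A(\omega)\|\,d\lambda.$$
The last integral tends to zero in $L^1(d\omega)$. Along a subsequence it tends to zero on a set $\Omega$ of full measure, for both $A$ and $A'$.

**Step 3: Averaging.** Fix a tilt and $u$ as in the lemma. By Steps 1 and 2, identity (7) holds at
$$x_k=(Wu)_k+{\rm Re}\sum_ie^{i\omega_ik}\hat A(\omega_i)^\top\zeta_i$$
and the corresponding $x'$, for every value of the $\zeta_i$. For each $k$, the added term has the law of $\tau$. Taking expectations, which Lemma 1 permits, gives (7) with $\Psi,\Psi'$ in place of $\psi,\psi'$ and with $x=Wu$, $x'=W'u$.

Finally, replace $v_i$ by $sv_i$, divide by $s^2$ and let $s\to0$. Dominated convergence applies, since the Hessians are bounded and $Wv_i,W'v_i$ are square summable. This gives (4). ∎

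### A.3. Proof of Lemma 3

The pairs $(K,K')$ span a finite-dimensional space. Hence, for almost every $\omega\in\Omega$, identity (5) holds for all tilts simultaneously and both transfer functions have full column rank. Fix such an $\omega$ and omit it from the notation.

On $O=\{z\in\mathbb C^p:|\hat A^\top z|,|\hat A'^\top z|<\delta/2\}$, define
$$\Lambda(z)=\frac1{2\pi}\int_0^{2\pi}{\rm Re}\big\{\psi({\rm Re}\,e^{i\theta}\hat A^\top z)-\psi'({\rm Re}\,e^{i\theta}\hat A'^\top z)\big\}\,d\theta.$$
For $a\in\mathbb C^p$, the operator $\mathcal D_a=\partial_a^2+\partial_{ia}^2$ commutes with multiplication by $e^{i\theta}$. Every invariant density $f\in C_c^\infty(O)$ defines a tilt with the single frequency $\omega$. For this tilt,
$$\int\Lambda\,\mathcal D_af=a^\top(\hat AK\hat A^*-\hat A'K'\hat A'^*)\bar a=0.$$
These densities span the invariant test functions, and $\Lambda$ is invariant. Thus $\mathcal D_a\Lambda=0$ as a distribution for every $a$. By Weyl's lemma, $\Lambda$ is smooth and harmonic on every complex line. Its mean value property and its invariance give $\Lambda(z)=\Lambda(0)=0$.

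By nondegeneracy, the set $\{|\varphi'|=1\}$ is discrete. The average of ${\rm Re}\,\psi'({\rm Re}\,e^{i\theta}b)$ is therefore negative, and bounded away from zero, on the sphere $|b|=\delta/4$. The corresponding average for $\psi$ tends to zero with its argument. Since $\Lambda=0$, we conclude that $|\hat A'^\top z|\le\kappa|\hat A^\top z|$ for all $z$, with $\kappa$ independent of $\omega$. By symmetry the reverse bound holds too.

The two matrices thus have the same kernel, so $m=m'$. By Parseval's identity, $\|Wu\|_2$ and $\|W'u\|_2$ are equivalent. If $x\in\ell^2$ is orthogonal to $Wc_{00}$, then $\hat A\hat x=0$ almost everywhere, so $x=0$. The same holds for $W'$. Hence $Wu\mapsto W'u$ extends to the required operator. ∎

### A.4. Proof of Lemma 4

By Lemma 3 and continuity, (4) extends to
$$\sum_kD^2\Psi(w_k)[v_k,\tilde v_k]=\sum_kD^2\Psi'((Cw)_k)[(Cv)_k,(C\tilde v)_k]\tag{8}$$
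for all $v,\tilde v\in\ell^2$ and all $w$ in a fixed small ball of $\ell^2$.

**Step 1: Locally Gaussian directions.** Consider the subspace of those $y\in\mathbb R^m$ for which $D^2\Psi(x)y=Ky$ for all tilts and all $|x|\le\rho$. It increases as $\rho\downarrow0$, so it equals a fixed subspace $\mathcal G$ for all small $\rho$.

For $y\in\mathcal G$, the function $\Psi(x+y)-\Psi(x)$ is a polynomial of degree at most two in $(x,y)$ near the origin. Shrinking the tilt shows that the same is true of $\psi$. Since $\psi(-x)=\overline{\psi(x)}$, the linear part is imaginary and the quadratic part is real. The quadratic part is negative definite on $\mathcal G$ by nondegeneracy.

Complete the square and recenter. We obtain coordinates $(y,x)$ on $\mathbb R^m$ in which $\mathcal G=\{x=0\}$ and
$$\psi(y,x)=-|y|^2/2+\psi_1(x)$$
near the origin. The noise coordinates dual to $y$ are standard Gaussian, so $\varphi$ is entire in $y$. Consequently
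$$H(y,x):=e^{|y|^2/2}\varphi(y,x)$$
equals $e^{\psi_1(x)}$ for all $y$ and all small $x$. In particular $H(y,0)=1$. We do the same for $X'$.

**Step 2: Finite range.** In (8), take $w$ small and supported at site $0$, and subtract the identity for $w=0$:
$$\{D^2\Psi(w_0)-K\}[v_0,\tilde v_0]=\sum_k\{D^2\Psi'((Cw)_k)-K'\}[(Cv)_k,(C\tilde v)_k].$$
The kernel of the form on the left has finite codimension. Since $C$ is invertible, only finitely many blocks on the right are nonzero. Each of these blocks annihilates $\mathcal G'$.

Finitely many choices of the tilt and of $w_0$ suffice to cut out $\mathcal G$. Hence there is a finite set $I$ such that $v_0\in\mathcal G$ whenever $(Cv)_k\in\mathcal G'$ for all $k\in I$. In other words, the $x$-part of $v_0$ is a linear function of finitely many $x$-parts of $Cv$.

By shift invariance and symmetry, the $x$-part of $C(y,x)$ equals $Lx$, where $L$ and $L^{-1}$ are convolutions with finitely supported matrix sequences. Thus $C\mathcal L=\mathcal L'$. Write $C(0,x)=(C_0x,Lx)$.

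**Step 3: A local identity.** For finitely supported $x$ of small $\ell^2$ norm, put
$$F(x)=\sum_k\psi_1(x_k)-\sum_k\psi_1'((Lx)_k).$$
For a small tilt, $\Psi$ also splits near the origin as $-|y|^2/2$ plus a function of $x$, and so does $\Psi'$. Integrate (8) twice along sequences of the form $(0,x)$. Apart from the Gaussian term, only finite sums occur, so we may shrink the tilt. This gives
$$F(x+\tilde x)-F(x)-F(\tilde x)=-\langle C_0x,C_0\tilde x\rangle.$$
Hence $F(x)+\|C_0x\|^2/2$ is locally additive and continuous, and therefore linear. It is imaginary and shift invariant, so it equals $ic\cdot\sum_kx_k$ for a real vector $c$. Recentering the noise coordinates dual to $x$ removes this term, and
$$F(x)=-\|C_0x\|^2/2.\tag{9}$$

**Step 4: Large arguments.** Fix $w=(y,x)\in\mathcal L$. A dense subspace remains dense when finitely many coordinates are prescribed. We can thus choose $u_n$ with
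$$Wu_n=(y_n,x+s_n),\qquad y_n\to y,\quad s_n\to0\quad\text{in }\ell^2,$$
where $s_n$ vanishes on a fixed large interval. Take this interval so large that $s_n$ and $x$ have disjoint supports, and so do $Ls_n$ and $Lx$. Write $W'u_n=(y_n',Lx+Ls_n)$.

For large $n$ and $|t|\le1$, formula (3) gives
$$\Phi(tu_n)=e^{-t^2\|y_n\|^2/2}\,T_n(t)\prod_kH(ty_{n,k},tx_k),$$
where
$$T_n(t)=\lim_N\exp\Big\{-it\gamma_N(u_n)+\sum_{|k|\le N}\psi_1(ts_{n,k})\Big\}\ne0.$$
The same holds for $X'$, with $Lx$ and $Ls_n$. We absorb the constant in $X\simeq X'$ into $\gamma_N'$.

Apply (9) to $ts_n$ truncated to $[-N,N]$. Interchanging $L$ and the truncation affects a bounded number of terms, each of which tends to zero as $N\to\infty$. Also, if $e^{itb_N}$ converges for all $t$ in an interval, then the real sequence $b_N$ converges. It follows that
$$T_n(t)/T_n'(t)=\exp\{it\lambda_n-t^2\|C_0s_n\|^2/2\}$$
for some real $\lambda_n$. Therefore
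$$e^{it\lambda_n-t^2(\|C_0s_n\|^2+\|y_n\|^2)/2}\prod_kH(ty_{n,k},tx_k)=e^{-t^2\|y_n'\|^2/2}\prod_kH'(ty_{n,k}',t(Lx)_k).$$
For small $t$, the ratio of the two products is $e^{F(tx)}$, which is positive by (9). Hence $\lambda_n=0$. The products have a fixed finite number of factors different from one. Taking $t=1$ and letting $n\to\infty$ gives (6). ∎

### A.5. Proof of Lemma 5

The reflections $2P-I$ and $2Q-I$ preserve $|\Theta|$. The group they generate is bounded. Otherwise there would be group elements $U_n$ and vectors $v_n\to0$ with $U_nv_n\to v\ne0$, giving $|\Theta(tv)|=1$ for all $t$. Averaging over the closure of the group, we obtain an inner product for which $P$ and $Q$ are orthogonal.

Let $P_1$ range over $\{P,I-P\}$ and $Q_1$ over $\{Q,I-Q\}$. Let $\mathcal V_1$ be the sum of the four spaces ${\rm ran}\,P_1\cap{\rm ran}\,Q_1$, and let $\mathcal V_2=\mathcal V_1^\perp$. Both spaces are invariant under $P$ and $Q$, and $\|Q_1P_1\|<1$ on $\mathcal V_2$. For $v\in\mathcal V_2$, repeated splitting writes $\Theta(v)$ as a finite product of values at points near the origin. Hence $\Theta(v)\ne0$.

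Fix $z\in{\rm ran}\,P_1\cap{\rm ran}\,Q_1$ and put $f(v)=\Theta(v+z)/\Theta(v)$ for $v\in\mathcal V_2$. Splitting gives $f(v)=f(P_1v)=f(Q_1v)$. Iterating, we find $f(v)=f(0)=\Theta(z)$. For general $z\in\mathcal V_1$, split first by $P$ and then by $Q$, and apply this to each of the four factors. The result is
$$\Theta(v+z)=\Theta(v)\Theta(z),\qquad v\in\mathcal V_2,\ z\in\mathcal V_1.$$
Consequently $\Theta$ factorizes over
$${\rm ran}\,P=P\mathcal V_2\oplus({\rm ran}\,P\cap{\rm ran}\,Q)\oplus({\rm ran}\,P\cap\ker Q).$$
By irreducibility only one summand is nonzero. It remains to exclude the first.

By the canonical form of two projections (Halmos, 1969), $\mathcal V_2$ has an orthonormal basis of vectors $e_k\in{\rm ran}\,P$ and $f_k\in\ker P$ such that $Q\mathcal V_2$ is spanned by the vectors $\cos\theta_k\,e_k+\sin\theta_k\,f_k$, with $0<\theta_k<\pi/2$. The random vectors $Y_1$ and $Y_2$ associated with $(e_k)$ and $(f_k)$ are independent. So are $D_1Y_1+D_2Y_2$ and $-D_2Y_1+D_1Y_2$, where $D_1={\rm diag}(\cos\theta_k)$ and $D_2={\rm diag}(\sin\theta_k)$.

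The theorem of Ghurye and Olkin (1962) states that independent random vectors are Gaussian if two linear forms in them, with invertible matrix coefficients, are independent. Thus $\Theta$ is Gaussian on $P\mathcal V_2$, and this space cannot be ${\rm ran}\,P$. ∎

### A.6. Proof of Theorem 3.1

For independent symmetric variables $Y_1$ and $Y_2$, we have ${\rm P}(|Y_1|>s)\le2{\rm P}(|Y_1+Y_2|>s)$. Hence (2) holds for each block separately. Up to a constant, $X$ is then the sum of the independent processes generated by the pairs $(A_i,\epsilon^{(i)})$. Sufficiency follows, because a delay does not change the law of an i.i.d. sequence.

Conversely, let $X\simeq X'$, and let $\Theta(w)$ be the common value in (6). On each finite-dimensional subspace of $\mathcal L$, it is a nondegenerate characteristic function. Let $P_{k,i}$ be the coordinate projection onto block $i$ at site $k$, and put $Q_{l,j}=C^{-1}P'_{l,j}C$. All these projections preserve $\mathcal L$ and are splitting for $\Theta$.

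Fix $i\ge1$ and write $P=P_{0,i}$. Apply Lemma 5 on the invariant finite-dimensional space ${\rm ran}\,P+{\rm ran}\,Q_{l,j}$. It shows that each $Q_{l,j}$ acts on ${\rm ran}\,P$ as the identity or as zero. The $Q_{l,j}$ annihilate one another and sum strongly to the identity on $\ell^2$. Hence exactly one of them, $Q=Q_{l,j}$, acts as the identity, and $j\ge1$ because block $i$ is not Gaussian. By symmetry, ${\rm ran}\,Q$ lies in the range of some $P_{k,i'}$. That projection must be $P$, so the two ranges coincide.

Now let $w\in\mathcal L$ with $Pw=0$, and put $v=Qw\in{\rm ran}\,P$. The two splittings give
$$\Theta(t(w-v))=\Theta(tw)\Theta(-tv),\qquad\Theta(tw)=\Theta(tv)\Theta(t(w-v)).$$
Thus $|\Theta(tv)|=1$ for small $t$, so $v=0$. It follows that $P=Q$ on $\mathcal L$, and hence on $\ell^2$.

We have shown that $P'_{l,j}C=CP_{0,i}$. Let $M^\top$ be the invertible matrix by which $C$ maps block $i$ at site $0$ onto block $j$ at site $l$. Applying the identity to $Wu$ gives $A_j'(t-l)=A_i(t)M$ for all $t$. Identity (6) gives $M\epsilon_0'^{(j)}\simeq\epsilon_0^{(i)}$. The map $i\mapsto j$ is a bijection, by shift invariance and symmetry. This proves (b).

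The non-Gaussian components of $X$ and $X'$ now agree in law up to constants. Cancelling their characteristic functions near the origin shows that the Gaussian components have the same covariances. This proves (a). ∎

### A.7. Proof of Theorem 4.1

The process $X'_t=X_{-t}$ has the same one-time marginal law as $X$. Hence $X\simeq X'$ is equivalent to reversibility. Its transfer function is $\overline{\hat A}$, so Theorem 3.1 gives (a), and gives (b) with some permutation $\sigma$.

Applying (b) twice shows that $\hat A_{\sigma^2(i)}$ and $\hat A_i$ have the same column space almost everywhere. By Assumption 1, $\sigma^2(i)=i$. ∎

### A.8. Proof of Theorem 5.1

For finitely supported $w$ with small entries, put
$$F(w)=\sum_k\Big\{\psi\Big(\sum_lR(l)^\top w_{k+l}\Big)-\psi'\Big(\sum_lR'(l)^\top w_{k+l}\Big)\Big\}.$$
Its restriction to sequences supported in $[0,q]$ is $G$. Adding the sites one at a time from the left gives
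$$F(w)=\sum_kg(w_k,\dots,w_{k+q}).\tag{10}$$
Note also that $(Wu)_k=\sum_lR(l)^\top(Vu)_{k+l}$, and similarly for $W'$. In Steps 1–4 we assume that $X\simeq X'$ and prove (a).

**Step 1: Geometry of windows.** Let $\mathcal H$ be the closure of $Vc_{00}$ in $\ell^2(\mathbb Z;\mathbb R^\nu)$. The translates of the columns of $E$ are linearly independent. Hence, for every finite set $I$, the restriction $w\mapsto w_I$ maps $\mathcal H$ onto $(\mathbb R^\nu)^I$.

Let $\mathcal H_I$ be the orthogonal complement in $\mathcal H$ of the kernel of this map, and let $\Pi_I$ be the projection onto $\mathcal H_I$. We identify $\mathcal H_I$ with $(\mathbb R^\nu)^I$ and use its Hilbert norm. Restriction to a smaller set is then an orthogonal projection.

Call an interval of at most $q+1$ sites a *window*. For each window $I$, we have $\sum_k\|\Pi_{I+k}w\|^2\le\kappa\|w\|^2$. For disjoint windows $I$ and $J$, we have $\mathcal H_I\cap\mathcal H_J=\{0\}$, and $\|\Pi_I\Pi_J\|\to0$ as their distance grows. Thus there is $\theta\in[1/2,1)$ such that
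$$\|\Pi_I\Pi_J\|\le\theta\quad\text{for all disjoint windows }I,J.$$

Choose $\rho>0$ such that the arguments of $\psi$ and $\psi'$ in $F$ have norm less than $\delta$ whenever all $|w_k|\le\rho$. In general we take $\rho\le1$. If $\varphi$ and $\varphi'$ have no zeros, any $\rho$ is possible by enlarging $\delta$.

Choose a tilt whose densities are rescalings of the Gevrey bump $\exp\{-1/(1-|z|^2)\}$. Then the derivatives of order $n$ of $\Psi$ and $\Psi'$ are bounded by $\exp\{O(n\log n)\}$. Let $\tilde F$ be $F$ with $\Psi,\Psi'$ in place of $\psi,\psi'$. We can write $\tilde F(w)=\sum_kf(w_{[k,k+q]})$, where $f$ is smooth near the ball of radius $\rho$ in $\mathcal H_{[0,q]}$.

**Step 2: Decomposition by length.** Let $f$ be smooth on this ball in $\mathcal H_{[0,l]}$, with $l\ge1$ and $f(0)=0$. Let $N_1$ consist of the windows supported at site $0$, and $N_2$ of those supported at site $l$. Let $P_i$ be the orthogonal projection with kernel $N_i$. Write $x=x_0+x_1+x_2$, with $x_i\in N_i$ for $i=1,2$ and $x_0\perp N_1+N_2$. Let $U_tx=x_0+t(x-x_0)$. Then
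$$f(x)=f(x_0)+\int_0^1Df(U_tx)[x_1]\,dt+\int_0^1Df(U_tx)[x_2]\,dt.$$

Replace $U_tx$ by $U_tP_2x$ in the first integral and by $U_tP_1x$ in the second. The resulting terms depend only on $P_2x$ and only on $P_1x$, respectively. The term $f(x_0)$ also depends only on $P_1x$. The error is
$$\mathcal Tf(x)=\int_0^1\!\!\int_0^1D^2f\big(U_t\{P_2x+s(x-P_2x)\}\big)[x_1,\,t(x-P_2x)]\,ds\,dt,$$
plus the term with the indices $1$ and $2$ exchanged.

This error depends only on the restriction $\partial_1\partial_2f$ of $D^2f$ to $N_1\times N_2$. Since $\partial_1\partial_2\mathcal Tf=\partial_1\partial_2f$, we have $\mathcal T^2f=\mathcal Tf$. The argument of $D^2f$ is a linear contraction of $x$. Writing $\|\cdot\|_\infty$ for the supremum of the multilinear norm over the ball, Leibniz's rule gives
$$\|D^n\mathcal Tf\|_\infty\le\kappa n^2\max_{n-2\le j\le n}\|D^j\partial_1\partial_2f\|_\infty.\tag{11}$$

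The difference $f-\mathcal Tf$ is a sum of functions of shorter windows, and these can be translated to start at site $0$. Repeating the construction for $l=q,\dots,1$ gives
$$\tilde F(w)=\sum_k\sum_{l=0}^qf_l(w_{[k,k+l]}),\qquad f_l=\mathcal Tf_l\quad(l\ge1).$$
Put $m_l(n)=\|D^nf_l\|_\infty$ and $m(n)=\max_lm_l(n)$. We still have $m(n)\le\exp\{O(n\log n)\}$.

**Step 3: Contraction.** By Lemma 2, continuity and differentiation in the base point,
$$\sum_k\sum_{l'=0}^qD^nf_{l'}(w_J)[v_{1,J},\dots,v_{n,J}]=0,\qquad J=[k,k+l'],\tag{12}$$
for $n\ge2$ and all $w,v_1,\dots,v_n\in\mathcal H$ with $\|w\|\le\rho$.

Fix $l\ge1$. Take $w\in\mathcal H_{[0,l]}$ and unit vectors $v_3,\dots,v_n\in\mathcal H_{[0,l]}$. Extend a unit vector of $N_1$ to an element $v_1\in\mathcal H$ that vanishes on $[1,l+q]$. Extend a unit vector of $N_2$ to an element $v_2\in\mathcal H$ that vanishes on $[-q,l-1]$. Both extensions can be chosen with norm at most $\kappa$.

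The terms of (12) with $J\ne[0,l]$ are of three kinds.

- If $J$ meets $[0,l]$ and $l'\le l$, then $v_1$ or $v_2$ vanishes on $J$, so the term is zero.
- If $J$ meets $[0,l]$ and $l'>l$, the term is at most $\kappa m_{l'}(n)$. The number of such terms is bounded.
- The windows disjoint from $[0,l]$ contribute at most $\kappa\theta^{n-2}m(n)$ in total, by Step 1.

Therefore
$$\|D^{n-2}\partial_1\partial_2f_l\|_\infty\le\kappa\Big\{\theta^nm(n)+\sum_{l'>l}m_{l'}(n)\Big\}.$$
For $l=0$, taking all $v_i\in\mathcal H_{\{0\}}$ gives the same bound for $m_0(n)$ itself. Combining these bounds with (11), by descending induction on $l$, we obtain
$$m(n)\le\kappa n^{2q}\theta^n\max_{n\le j\le n+2q}m(j).$$
Here $\kappa$ depends only on $E$, $q$ and $\max\{\rho,1\}$. In particular, it does not depend on the noise or on the tilt.

**Step 4: Conclusion of (a).** Choose $n_0\ge3$ so that $\kappa n^{2q}\theta^n\le\theta^{n/2}$ for all $n\ge n_0$. If $m(n)>0$ for some $n\ge n_0$, then $m(j)\ge\theta^{-n/2}m(n)$ for some $j$ with $n<j\le n+2q$. After $N$ repetitions we reach an index $j=O(N)$ with $m(j)\ge\theta^{-N^2/4}m(n)$. This contradicts the bound $\exp\{O(j\log j)\}$.

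Hence $m(n_0)=0$, and every $f_l$ is a polynomial of degree less than $n_0$. Shrinking the tilt shows that $G$ is such a polynomial on a ball of radius proportional to $\rho$. This proves (a), with $n_0$ chosen for $\rho\le1$. If $\varphi$ and $\varphi'$ have no zeros, then $G$ is a polynomial on every ball. It must then be the same polynomial everywhere.

**Step 5: Condition (b) and sufficiency.** Assume (a), fix $u\in c_{00}$, and let $S_n(u)$ be the sum in (b). It converges absolutely because $Vu$ is square summable. Apply (10) to $tVu$ truncated to $[-N,N]$, and compare with (3). The boundary terms are bounded in number and tend to zero, and the linear part of $g$ is imaginary. As in Step 4 of Appendix A.4, we obtain
$$\frac{\Phi(tu)}{\Phi'(tu)}=\exp\Big\{it\lambda(u)+\sum_{2\le n<n_0}t^nS_n(u)\Big\}$$
for small $t$, where $\lambda$ is real and linear. If $X\simeq X'$, every $S_n(u)$ must vanish, which is (b).

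If there are no zeros and (a) holds on the whole space, the last display holds for all $t$. Under (b) it gives $\Phi(u)=e^{i\lambda(u)}\Phi'(u)$. By stationarity $\lambda$ is shift invariant, so $X\simeq X'$. ∎
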